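\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry,mathpazo,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\vspace{5pt}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\bp}{\bar p}
\newcommand{\axiom}[1]{\vspace{5pt}\noindent\textbf{#1:}}

\begin{document}

\title{All efficient and not obviously manipulable\\ allotment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the division of a non-disposable commodity among agents with single-peaked preferences, Arribillaga and Bonifacio characterize the efficient and not obviously manipulable (NOM) rules that are also own-peak-only and meet the equal division guarantee. We remove both additional hypotheses. Every efficient NOM rule offers each agent a unique menu of intervals. It leaves him at least as well off as at the worst point of any interval in his menu, and it exposes each of his reports to the full width of some such interval. Together with a betweenness condition for worst cases that are not attained, these properties characterize the class. We determine exactly which menus occur, for every number of agents. Under own-peak-onliness a menu reduces to two numbers, a floor and a ceiling. With three or more agents, the only restriction is that the floors add up to at most the endowment and the ceilings to at least the endowment. We also characterize the efficient NOM rules on the domain of all continuous preferences.
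\end{abstract}

\section{Introduction}

A fixed amount of a divisible commodity, none of which can be thrown away, has to be shared by agents with single-peaked preferences. Each agent has an ideal amount, his peak, and becomes worse off as he is moved away from it in either direction. An allotment rule chooses a division for each profile of reported preferences. In this paper we describe all efficient rules that are not obviously manipulable.

The classical incentive requirement is strategy-proofness. Together with efficiency and symmetry it leaves only the uniform rule \citep{sprumont,ching}, while asymmetric treatment makes room for the sequential rules of \citet{bjn}. \citet{tm} propose to exclude only those manipulations that improve the best or the worst outcome an agent can face. A rule without such manipulations is not obviously manipulable (NOM).

\citet{ab} bring this idea to the division problem. Their main result, Theorem 2, says that a rule is efficient, NOM, own-peak-only, and meets the equal division guarantee if and only if it is ``simple''. A simple rule is an efficient own-peak-only rule that places every agent between his peak and equal division. Two of the four axioms are auxiliary. Own-peak-onliness makes an agent's allotment depend on his own report only through its peak. The equal division guarantee grants equal division to whoever asks for it. Later work on NOM in this problem keeps at least one of the two. \citet{abcons} replace own-peak-onliness with consistency and obtain the uniform rule, and \citet{abgen} study own-peak-only NOM rules for more general preferences.

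Our goal is to dispense with both. The object that takes the place of equal division is a \emph{menu}: a family of intervals such that the agent can, by a suitable report, confine his allotment to any one of them. Theorem \ref{main} shows that a rule is efficient and NOM if and only if it is a ``menu rule'', and that its menus are unique. In a menu rule, a truthful agent is protected as well as his favorite interval would protect him, and no report is protected better than the menu allows. If a worst case is approached but not attained, NOM also forces a local form of strategy-proofness, which we identify.

Under own-peak-onliness, a menu collapses to two numbers (Theorem \ref{peak}). The floor $a_i$ protects agent $i$ under excess demand, and the ceiling $b_i$ protects him under excess supply. Simple rules are the case in which both equal the equal share.

Theorem \ref{exist} completes the classification by saying which menus occur. Every menu has a floor and a ceiling. With three or more agents, a profile of menus occurs if and only if the floors add up to at most the endowment and the ceilings to at least the endowment. With two agents there are exceptions, and we find all of them.

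Next, we identify the efficient rules whose worst-case guarantees cannot be improved (Theorem \ref{balanced}). All of them are NOM, and they are described by inequalities that can be checked one profile at a time. The theorem of \citet{ab} is a special case. Finally, Theorem \ref{universal} treats the domain of all continuous preferences, which they propose as a problem for future research.

Several ideas used here have precedents. Option sets go back to \citet{bp}, and a menu is a single-agent instance of an effectivity function \citep{mp}. \citet{abvote} use vetoes to characterize NOM tops-only voting rules. In settings with money, \citet{akv,wonka} obtain NOM by designating the profiles at which best and worst cases occur, and our constructions use the same device. Separate reference allotments for excess demand and excess supply appear in \citet{bjn}. Unimprovable worst-case guarantees are the subject of \citet{bm}.

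Section \ref{prelim} sets out the model. Section \ref{nom} defines menu rules and contains the main results. Section \ref{further} deals with unimprovable guarantees, and Section \ref{unres} with the unrestricted domain. Section \ref{final} concludes. The constructions needed for Theorem \ref{exist} are in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Model}

An endowment $\Omega>0$ is divided among the agents in $N=\{1,\dots,n\}$, where $n\ge2$. None of our properties compares economies with different endowments. We therefore fix $\Omega$, with the understanding that all parameters below may depend on it. The set of \textbf{allotments} is $X=\{x\in\mathbb R_+^n:\sum_jx_j=\Omega\}$.

Let $\mathcal U$ be the set of complete, transitive, and continuous preferences on $\mathbb R_+\cup\{\infty\}$. For $R_i\in\mathcal U$, we write $P_i$ for its strict part and $u_i$ for a continuous utility function representing it. Nothing will depend on the choice of $u_i$. Preference $R_i$ is \textbf{single-peaked} if $u_i$ is strictly increasing up to some $p_i\in\mathbb R_+\cup\{\infty\}$, the \textbf{peak}, and strictly decreasing after it. Let $\SP$ be the set of these preferences. We put $\bp_i=\min\{p_i,\Omega\}$, and write $p_i'$ and $\bp_i'$ for the corresponding amounts of $R_i'$. There is exactly one single-peaked preference with peak $0$, denoted $R^0$.

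A \textbf{rule} on a domain $\mathcal D\subseteq\mathcal U$ is a function $\varphi:\mathcal D^n\to X$. Until Section \ref{unres}, $\mathcal D=\SP$. We use the following properties.

\axiom{Efficiency} For no profile $R$ is there $x\in X$ that every agent finds at least as good as $\varphi(R)$ and some agent finds better.

\axiom{Own-peak-onliness} If $p_i=p_i'$, then $\varphi_i(R_i,R_{-i})=\varphi_i(R_i',R_{-i})$ for each $R_{-i}$.

\axiom{Peaks-onliness} $\varphi(R)$ depends only on $(p_1,\dots,p_n)$.

\axiom{Symmetry} Agents with the same preference receive amounts between which they are indifferent.

\axiom{Equal division guarantee} If $\Omega/n$ is a best amount for $R_i$, then so is $\varphi_i(R)$.

\axiom{Equal division lower bound} $\varphi_i(R)\mathrel{R_i}\Omega/n$ for each $R$ and each $i$.

\vspace{5pt}
Let $z(R)=\sum_jp_j-\Omega$. There is \textbf{excess demand} if $z(R)\ge0$ and \textbf{excess supply} if $z(R)<0$. The next fact is standard \citep[see][Remark 1]{ab}.

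\begin{remark}\label{side}
A rule on $\SP$ is efficient if and only if, for each $R$ and each $i$, $z(R)\ge0$ implies $\varphi_i(R)\le p_i$ and $z(R)\le0$ implies $\varphi_i(R)\ge p_i$.
\end{remark}

We say that $x$ is \textbf{between} $y$ and $y'$ if it lies in the closed interval with these endpoints. In this terminology, a rule is \textbf{simple} if it is efficient and own-peak-only and $\varphi_i(R)$ is always between $p_i$ and $\Omega/n$ \citep[Lemma 1]{ab}.

\subsection{Obvious manipulations}

The \textbf{option set} of agent $i$'s report $R_i$ and its \textbf{span} are
\[
O_i(R_i)=\{\varphi_i(R_i,R_{-i}):R_{-i}\in\mathcal D^{n-1}\},\qquad H_i(R_i)=[\inf O_i(R_i),\sup O_i(R_i)].
\]
For an efficient rule on $\SP$,
\begin{equation}\label{own}
\bp_i\in O_i(R_i).
\end{equation}
Indeed, by Remark \ref{side}, agent $i$ receives $\bp_i$ when all the others have peak $(\Omega-\bp_i)/(n-1)$. By \eqref{own}, no misreport improves the best case, so only worst cases matter. We adopt the definition of \citet{ab}.

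\begin{definition}
Report $R_i'$ is a \textbf{manipulation} at $R_i$ if $\varphi_i(R_i',R_{-i})\mathrel{P_i}\varphi_i(R_i,R_{-i})$ for some $R_{-i}$. The manipulation is \textbf{obvious} if for each $x'\in O_i(R_i')$ there is $x\in O_i(R_i)$ with $x'\mathrel{P_i}x$. A rule is \textbf{NOM} if it has no obvious manipulation.
\end{definition}

Let $v_i(R_i,R_i')=\inf\{u_i(x):x\in O_i(R_i')\}$, and let $v_i(R_i)=v_i(R_i,R_i)$ be the worst-case utility under truth-telling. We call a rule \textbf{maximin} if $v_i(R_i,R_i')\le v_i(R_i)$ for all $i$, $R_i$, and $R_i'$. This is the other natural way to state the worst-case condition of \citet{tm} when minima may not exist. Our main theorem covers both versions.

\begin{lemma}\label{basic}
On any domain, a rule is NOM if and only if no $R_i'$ such that $u_i(x')>v_i(R_i)$ for all $x'\in O_i(R_i')$ is a manipulation at $R_i$. Every NOM rule is maximin.
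\end{lemma}
\begin{proof}
There is $x\in O_i(R_i)$ with $x'\mathrel{P_i}x$ if and only if $u_i(x')>v_i(R_i)$. This gives the first statement. If $v_i(R_i,R_i')>v_i(R_i)$, choose $R_{-i}$ with $u_i(\varphi_i(R))<v_i(R_i,R_i')$. Then $R_i'$ is a manipulation at $R_i$, and it is obvious.
\end{proof}

\section{NOM rules}\label{nom}

We define menu rules in Subsection \ref{defs}, characterize them in Subsection \ref{chars}, and determine which menus occur in Subsection \ref{attain}.

\subsection{Menu rules: definition and examples}\label{defs}

Let $\mathcal I$ be the set of intervals $[l,h]$ with $0\le l\le h\le\Omega$, viewed as a compact triangle in $\mathbb R^2$. A \textbf{menu} is a nonempty closed set $M\subseteq\mathcal I$ such that $I\in M$ and $I\subseteq I'\in\mathcal I$ imply $I'\in M$. Its \textbf{floor} and \textbf{ceiling} are
\[
a=\max\{l:[l,\Omega]\in M\},\qquad b=\min\{h:[0,h]\in M\}.
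\]
For arbitrary $a,b\in[0,\Omega]$, the \textbf{box}
\[
B(a,b)=\{[l,h]\in\mathcal I:l\le a\text{ and }h\ge b\}
\]
is a menu with floor $a$ and ceiling $b$, and it contains every other such menu. We allow $a>b$. A menu with ceiling $\Omega$ is always a box.

Suppose agent $i$ has menu $M_i$, with floor $a_i$ and ceiling $b_i$. For a preference $R_i$, let
\[
w_i(R_i)=\max_{I\in M_i}\ \min_{x\in I}u_i(x),
\]
and define
\[
S_i(R_i)=\{x\in[0,\Omega]:u_i(x)\ge w_i(R_i)\},\qquad S_i^\circ(R_i)=\{x\in[0,\Omega]:u_i(x)>w_i(R_i)\}.
\]
By single-peakedness, $S_i(R_i)$ is an interval $[\ell_i(R_i),h_i(R_i)]$. We call it the \textbf{safe interval}.

\begin{lemma}\label{safe}
For each $R_i\in\SP$:
\begin{enumerate}[(i)]
\item $\bp_i\in S_i(R_i)\in M_i$. If a set of the form $\{x\in[0,\Omega]:u_i(x)\ge t\}$ belongs to $M_i$, it contains $S_i(R_i)$.
\item $S_i^\circ(R_i)$ contains no member of $M_i$. If nonempty, it is an interval, open relative to $[0,\Omega]$, that contains $\bp_i$.
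\item $S_i(R_i)=[a_i,\Omega]$ if $p_i\ge\Omega$, and $S_i(R^0)=[0,b_i]$.
\item If $M_i$ is a box, then $[\min\{\bp_i,a_i\},\max\{\bp_i,b_i\}]$ is contained in $S_i(R_i)$, and $w_i(R_i)$ is the utility of its worse endpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The safe interval contains $\bp_i$ and contains a member of $M_i$ attaining the maximum, so it belongs to $M_i$. If $\{u_i\ge t\}\in M_i$, then $w_i(R_i)\ge t$. This proves (i). Part (ii) follows from the definition of $w_i$ and single-peakedness, and (iii) from the monotonicity of $u_i$ on $[0,\Omega]$. The interval in (iv) belongs to the box and is contained in every member of the box that contains $\bp_i$, in particular in $S_i(R_i)$.
\end{proof}

\begin{definition}\label{menurule}
A rule $\varphi$ is a \textbf{menu rule} with menus $(M_i)_{i\in N}$ if, for each $i\in N$:
\begin{enumerate}[(M1)]
\item For each $R$, $\varphi_i(R)\in[\ell_i(R_i),\bp_i]$ if $z(R)\ge0$, and $\varphi_i(R)\in[\bp_i,h_i(R_i)]$ if $z(R)\le0$.
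\item For each $R_i$, $H_i(R_i)\in M_i$.
\item If $O_i(R_i')\subseteq S_i^\circ(R_i)$, then for each $R_{-i}$ the amount $\varphi_i(R_i,R_{-i})$ is between $\bp_i$ and $\varphi_i(R_i',R_{-i})$.
\end{enumerate}
\end{definition}

By Remark \ref{side}, (M1) says that the rule is efficient and keeps each agent in his safe interval. Like a simple rule, it can be read as a two-step procedure. Each agent first receives the lower end of his safe interval under excess demand, or the upper end under excess supply. The agents are then moved toward their peaks until the allotment is feasible. Condition (M2) says that no report is safer than the menu.

Condition (M3) concerns only a boundary case. By (M2) and Lemma \ref{safe}(ii), its premise fails whenever $O_i(R_i')$ contains its infimum and its supremum. Its conclusion is a form of the uncompromisingness of \citet{bj}. Given a set $D$ of reports, we say that $\varphi$ is \textbf{uncompromising for $i$ on $D$} if that conclusion holds for all $R_i,R_i'\in D$. This is the case if, for each $R_{-i}$, there is a closed interval such that each report in $D$ receives the point of the interval nearest to its peak.

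For own-peak-only rules, Definition \ref{menurule} will reduce to the following.

\begin{definition}\label{gensimple}
An efficient own-peak-only rule is \textbf{generalized simple}, with floors $a\in[0,\Omega]^n$ and ceilings $b\in[0,\Omega]^n$, if for each $i\in N$:
\begin{enumerate}[(G1)]
\item $H_i(R_i)=[\min\{\bp_i,a_i\},\max\{\bp_i,b_i\}]$ for each $R_i$.
\item Either $a_i\in O_i(R_i)$ for every $R_i$ with $p_i>a_i$, or $\varphi$ is uncompromising for $i$ on the set of these reports.
\item Either $b_i\in O_i(R_i)$ for every $R_i$ with $p_i<b_i$, or $\varphi$ is uncompromising for $i$ on the set of these reports.
\end{enumerate}
\end{definition}

Thus, under excess demand, an agent whose peak is below his floor is satiated, and any other agent receives an amount between his floor and his peak. Under excess supply, the ceiling plays the corresponding role. Moreover, these bounds are tight for every report.

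\begin{example}\rm
In the serial dictatorship, agents $1,\dots,n-1$ take in turn their favorite amounts from what is left, and agent $n$ takes the rest. This rule is generalized simple with $a=(\Omega,0,\dots,0)$ and $b=(0,\dots,0,\Omega)$. \hfill$\Diamond$
\end{example}

\begin{example}\label{odd}\rm
Let $n\ge3$ and $0\le a\le\Omega/n\le b<\Omega$. Suppose that all agents but $i$ have the same peak $q\ne p_i$. If $q\ge\Omega$, give agent $i$ the amount $\min\{p_i,a\}$. If $q\le(\Omega-b)/(n-1)$ and $p_i<b$, give him $b$. In both cases the others share the rest equally. At all other profiles use the uniform rule, which is simple.

The amounts just specified respect Remark \ref{side} and lie in the intervals of (G1). Every peak above $a$ sometimes receives $a$, and every peak below $b$ sometimes receives $b$. So this symmetric and peaks-only rule is generalized simple, with common floor $a$ and common ceiling $b$. It meets the equal division guarantee only if $a=b=\Omega/n$. \hfill$\Diamond$
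\end{example}

\begin{example}\label{window}\rm
Let $(n-1)\Omega/n\le d<\Omega$, and give each agent the menu $\{[l,h]\in\mathcal I:h-l\ge d\}$. He may confine his allotment to any window of length $d$, and the best window depends on more than his peak. The menu has floor $\Omega-d$ and ceiling $d$, and it is not a box. By Theorems \ref{peak} and \ref{exist} below, some efficient NOM rule has these menus, but no own-peak-only one does. \hfill$\Diamond$
\end{example}

\subsection{Characterizations}\label{chars}

We now state our main result.

\begin{theorem}\label{main}
A rule on $\SP$ is efficient and NOM if and only if it is a menu rule. It is efficient and maximin if and only if it satisfies (M1) and (M2) for some menus. In both cases the menus are unique:
\begin{equation}\label{menus}
M_i=\{I\in\mathcal I:O_i(R_i)\subseteq I\text{ for some }R_i\in\SP\}.
\end{equation}
\end{theorem}
\begin{proof}
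Let $\mathcal A_i$ denote the right-hand side of \eqref{menus}. By single-peakedness and continuity, $v_i(R_i,R_i')$ is the minimum of $u_i$ on $H_i(R_i')$.

\medskip\noindent\textbf{Step 1: (M1) and (M2) imply efficiency and the maximin property.} Efficiency follows from Remark \ref{side}. By (M2) and (M1), respectively, $v_i(R_i,R_i')\le w_i(R_i)\le v_i(R_i)$ for each $R_i'$. Hence the rule is maximin. Taking $R_i'=R_i$, we also get
\begin{equation}\label{vw}
v_i(R_i)=w_i(R_i).
\end{equation}

\noindent\textbf{Step 2: an efficient maximin rule satisfies (M1) and (M2).} Let $M_i$ be the closure of $\mathcal A_i$. It is a menu: if $I_k\to I\subseteq I'$ with $I_k\in\mathcal A_i$, then the convex hulls of $I_k\cup I'$ belong to $\mathcal A_i$ and converge to $I'$. Condition (M2) is immediate. By continuity and the maximin property,
\[
w_i(R_i)=\sup_{I\in\mathcal A_i}\min_{x\in I}u_i(x)=\sup_{R_i'}v_i(R_i,R_i')=v_i(R_i).
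\]
So $O_i(R_i)\subseteq S_i(R_i)$, which together with efficiency is (M1).

\medskip\noindent\textbf{Step 3: (M1) and (M2) imply \eqref{menus}.} By (M2), $\mathcal A_i\subseteq M_i$. Given $I\in M_i$, let $R_i$ rank amounts by their distance to the midpoint of $I$. By (M1) and Lemma \ref{safe}(i), $O_i(R_i)\subseteq S_i(R_i)\subseteq I$. Thus $I\in\mathcal A_i$.

\medskip\noindent\textbf{Step 4: under (M1) and (M2), NOM is equivalent to (M3).} By Lemma \ref{basic} and \eqref{vw}, NOM is equivalent to the following condition for all $i$, $R_i$, and $R_i'$:
\begin{equation}\label{dom}
O_i(R_i')\subseteq S_i^\circ(R_i)\ \Longrightarrow\ \varphi_i(R_i,R_{-i})\mathrel{R_i}\varphi_i(R_i',R_{-i})\text{ for each }R_{-i}.
\end{equation}
By single-peakedness, (M3) implies \eqref{dom}.

Conversely, assume \eqref{dom}, and let $O_i(R_i')\subseteq J=S_i^\circ(R_i)$. Fix $R_{-i}$, and put $x=\varphi_i(R_i,R_{-i})$ and $x'=\varphi_i(R_i',R_{-i})$. Suppose that $x$ is not between $\bp_i$ and $x'$. Since $x\mathrel{R_i}x'$, the points $x$ and $x'$ lie strictly on opposite sides of $\bp_i$, and both belong to $J$. In particular, $\bp_i=p_i$.

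By Lemma \ref{safe}(ii), $J$ is a relatively open interval containing $p_i$. We can therefore choose $R_i''\in\SP$ with peak $p_i$ such that
\[
u_i''(x')>u_i''(x)\qquad\text{and}\qquad\{y\in[0,\Omega]:u_i''(y)>0\}=J.
\]
For instance, take $u_i''$ piecewise linear on $[0,\Omega]$, with values $3,2,1$ at $p_i,x',x$, and with value $0$ at those endpoints of $J$ that are not in $J$. The closure of $J$ contains $H_i(R_i')\in M_i$, so $w_i(R_i'')\ge0$. Since $J$ contains no member of $M_i$, we also have $w_i(R_i'')\le0$. Hence $S_i^\circ(R_i'')=J$.

Let $y=\varphi_i(R_i'',R_{-i})$. Applying \eqref{dom} to the true preference $R_i''$ and the report $R_i'$ gives both $O_i(R_i'')\subseteq J$ and
\[
y\mathrel{R_i''}x'\mathrel{P_i''}x.
\]
Applying \eqref{dom} to the true preference $R_i$ and the report $R_i''$ then gives $x\mathrel{R_i}y$. The two reports have the same peak, so by Remark \ref{side}, $y$ is weakly on the same side of $p_i$ as $x$. On that side $R_i$ and $R_i''$ agree. Thus $x\mathrel{R_i''}y$, a contradiction.

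\medskip
Since every NOM rule is maximin, the four steps prove the theorem.
\end{proof}

If own-peak-onliness is kept and only the equal division guarantee is dropped, each menu is described by two numbers.

\begin{theorem}\label{peak}
A rule on $\SP$ is own-peak-only, efficient, and NOM if and only if it is generalized simple. Its menus are then the boxes $B(a_i,b_i)$.
\end{theorem}
\begin{proof}
($\Longrightarrow$) Let $M_i$ be the menu given by Theorem \ref{main}, with floor $a_i$ and ceiling $b_i$. By own-peak-onliness, $O_i(R_i)$ depends only on $p_i$.

Suppose that $x\in O_i(R_i)$ and $x<\min\{\bp_i,a_i\}$. Keeping the peak fixed, we may assume that $\Omega\mathrel{P_i}x$. Then every point of $[a_i,\Omega]\in M_i$ is better than $x$. So $x\notin S_i(R_i)$, contradicting (M1). If instead $x>\max\{\bp_i,b_i\}$, we may assume that $0\mathrel{P_i}x$, and $[0,b_i]\in M_i$ gives the same contradiction. Hence
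\[
H_i(R_i)\subseteq[\min\{\bp_i,a_i\},\max\{\bp_i,b_i\}].
\]
The reverse inclusion follows from (M2) and \eqref{own}. This proves (G1). Any $[l,h]\in B(a_i,b_i)$ contains the span of a report with peak $l$, so $M_i=B(a_i,b_i)$.

To prove (G2), suppose that $a_i\notin O_i(R_i')$ for some $R_i'$ with $p_i'>a_i$. By \eqref{own}, $a_i<\Omega$. By (G1), $O_i(R_i')\subseteq(a_i,\Omega]$. For each peak $p_i>a_i$, there is $R_i$ with this peak and $\Omega\mathrel{P_i}a_i$. For it, $S_i^\circ(R_i)=(a_i,\Omega]$ by Lemma \ref{safe}(iv). By (M3) and own-peak-onliness, for every $R_i$ with $p_i>a_i$ and every $R_{-i}$, the amount $\varphi_i(R)$ is between $\bp_i$ and $\varphi_i(R_i',R_{-i})$. In particular, $a_i\notin O_i(R_i)$. Every report with peak above $a_i$ can therefore play the role of $R_i'$, and the second alternative of (G2) holds. The proof of (G3) is symmetric, using preferences with $0\mathrel{P_i}b_i$.

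($\Longleftarrow$) Let $M_i=B(a_i,b_i)$. Condition (G1) gives (M2). With efficiency and Lemma \ref{safe}(iv), it also gives (M1).

For (M3), let $O_i(R_i')\subseteq S_i^\circ(R_i)$. By Lemma \ref{safe}(ii), some endpoint of $H_i(R_i')$ is not in $S_i^\circ(R_i)$, and so is not in $O_i(R_i')$. Say it is the left one; the other case is symmetric. By \eqref{own} and (G1), this endpoint is $a_i$ and $a_i<\bp_i'$. So the second alternative of (G2) holds. The interval $S_i^\circ(R_i)$ contains $\bp_i$ and $\bp_i'$ but not $a_i$, so $\bp_i>a_i$ as well. Thus (G2) applies to the pair $R_i,R_i'$ and gives (M3). The conclusion follows from Theorem \ref{main}.
\end{proof}

\subsection{Attainable menus}\label{attain}

It remains to say which menus belong to some menu rule. Call the menus $(M_i)_{i\in N}$ \textbf{compatible} if
\[
\sum_{i\in N}a_i\ \le\ \Omega\ \le\ \sum_{i\in N}b_i.
\]

\begin{theorem}\label{exist}
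Let $(M_i)_{i\in N}$ be a profile of menus.
\begin{enumerate}[(i)]
\item If $n\ge3$, they are the menus of an efficient NOM rule if and only if they are compatible. They are the menus of an own-peak-only such rule if and only if they are compatible boxes.
\item If $n=2$, they are the menus of an efficient NOM rule if and only if they are compatible and $(b_1,b_2)\ne(\Omega,\Omega)$. They are the menus of an own-peak-only such rule if and only if they are compatible boxes and, for $i\ne j$, $b_i=\Omega$ implies $b_j=0$.
\end{enumerate}
Whenever the rule can be chosen own-peak-only, it can be chosen peaks-only.
\end{theorem}
\begin{proof}
Sufficiency, including the last statement, is proved in the Appendix. For necessity, let $\varphi$ be a menu rule. By (M1) and Lemma \ref{safe}(iii), each agent $i$ receives at least $a_i$ when all peaks are $\Omega$, and at most $b_i$ when all peaks are $0$. So the menus are compatible. If $\varphi$ is own-peak-only, they are boxes by Theorem \ref{peak}.

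Now let $n=2$. By Remark \ref{side}, an agent with peak below $\Omega$ can receive $\Omega$ only if the other agent reports $R^0$.

\medskip\noindent\textbf{1. The case $b_1=b_2=\Omega$ is impossible.} Without loss of generality, $x=\varphi_1(R^0,R^0)<\Omega$. By (M2), there is $R_2$ with $\varphi_1(R^0,R_2)>x$. There is excess supply at this profile, so
\[
p_2\le\varphi_2(R^0,R_2)<\Omega-x.
\]
Thus $R_2$ has peak below $\Omega$ and does not receive $\Omega$ against $R^0$. Hence $O_2(R_2)\subseteq[0,\Omega)=S_2^\circ(R^0)$. By (M3), $\Omega-x=\varphi_2(R^0,R^0)\le\varphi_2(R^0,R_2)$, a contradiction.

\medskip\noindent\textbf{2. If $\varphi$ is own-peak-only and $b_1=\Omega$, then $b_2=0$.} Suppose that the first alternative of (G3) holds for agent 1. Then $\varphi_1(R_1,R^0)=\Omega$ whenever $p_1<\Omega$. By Remark \ref{side}, the same is true when $p_1\ge\Omega$. So $O_2(R^0)=\{0\}$ and $b_2=0$.

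Suppose that the second alternative holds and that $b_2>0$. By (G1), there is $R_2$ with $\varphi_1(R^0,R_2)>\Omega-b_2/2$. Then $p_2\le\varphi_2(R^0,R_2)<b_2/2$. If $p_1<\Omega$, the second alternative gives $\varphi_1(R^0,R_2)\le\varphi_1(R_1,R_2)$, so $\varphi_2(R_1,R_2)<b_2/2$. If $p_1\ge\Omega$, then $\varphi_2(R_1,R_2)\le p_2<b_2/2$. Hence $\sup O_2(R_2)\le b_2/2$, contradicting (G1).
\end{proof}

\begin{remark}\rm
The boundary conditions cannot be omitted. Let $n=2$. Under excess demand, use the rule of Appendix \ref{two} with both lower bounds equal to $0$. Under excess supply, let the agent with the larger peak absorb the whole surplus, where peak $0$ counts as the largest and agent 1 absorbs it in a tie. Every span is $[0,\Omega]$, so (M1) and (M2) hold with the menus $B(0,\Omega)$. By Theorems \ref{main} and \ref{exist}(ii), this rule is maximin but not NOM.

The second alternative of (G3) is also needed. If $n\ge3$, there is a generalized simple rule with $b_1=b_2=\Omega$. The report $R^0$ can receive $\Omega$ only when all peaks are $0$, so the first alternative fails for agent 1 or agent 2.
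\end{remark}

Condition (M2) refers to option sets rather than to single profiles. The next result explains why a condition of this kind is unavoidable: away from extreme peaks, NOM adds nothing to efficiency.

\begin{corollary}\label{dense}
Let $\psi$ be any efficient rule and let $0<\varepsilon\le\Omega/2$. There is an efficient NOM rule that coincides with $\psi$ whenever all peaks lie in $(\varepsilon,\Omega)$. If $\psi$ is peaks-only, this rule can be chosen peaks-only.
\end{corollary}
\begin{proof}
Take the rule constructed in the Appendix for the menus $B(0,\Omega-\varepsilon)$, and replace it with $\psi$ at the profiles in question. The new rule is efficient. At those profiles, agent $i$ receives at most $p_i$ under excess demand and at most $\Omega-(n-1)\varepsilon$ under excess supply. So his allotment always lies in $[0,\max\{\bp_i,\Omega-\varepsilon\}]$.

The construction gives him $0$ at a profile where another peak is at least $\Omega$. If $p_i<\Omega-\varepsilon$, it gives him $\Omega-\varepsilon$ at a profile where the other peaks add up to at most $\varepsilon$. These profiles have not been changed. With \eqref{own}, both endpoints belong to his option set. Thus (M1) and (M2) hold, and (M3) is vacuous.
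\end{proof}

\section{Further characterizations involving NOM}\label{further}

\subsection{Unimprovable guarantees}

When both compatibility inequalities are equalities and the menus are boxes, (M2) and (M3) follow from (M1). These are exactly the menus whose protection cannot be improved.

Given $\alpha,\beta\in X$, call a rule \textbf{$(\alpha,\beta)$-protective} if each agent $i$ always finds his allotment at least as good as the worse of $\min\{\bp_i,\alpha_i\}$ and $\max\{\bp_i,\beta_i\}$. By Lemma \ref{safe}(iv), this means that he stays in the safe interval for the menu $B(\alpha_i,\beta_i)$. Say that $\psi$ \textbf{improves the guarantees} of $\varphi$ if $v_i^\psi(R_i)\ge v_i^\varphi(R_i)$ for all $i$ and $R_i$, with at least one strict inequality. Here $\psi$ need not be efficient or NOM.

\begin{theorem}\label{balanced}
For an efficient rule $\varphi$ on $\SP$, the following are equivalent:
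\begin{enumerate}[(i)]
\item $\varphi$ is $(\alpha,\beta)$-protective for some $\alpha,\beta\in X$;
\item $\varphi$ is NOM with menus $B(\alpha_i,\beta_i)$ for some $\alpha,\beta\in X$;
\item no rule improves the guarantees of $\varphi$.
\end{enumerate}
The pair $(\alpha,\beta)$ is the same in (i) and (ii). An efficient own-peak-only rule is $(\alpha,\beta)$-protective if and only if, for each $R$ and each $i$,
\begin{equation}\label{bounds}
\min\{p_i,\alpha_i\}\le\varphi_i(R)\le\max\{p_i,\beta_i\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\psi$ be any $(\alpha,\beta)$-protective rule, and fix a report of agent $i$. When every $j\ne i$ has peak $\Omega$, each of them receives at least $\alpha_j$, so $i$ receives some $y\le\alpha_i$. When they all have peak $0$, each receives at most $\beta_j$, so $i$ receives some $y'\ge\beta_i$. The interval with endpoints $y$ and $y'$ belongs to $B(\alpha_i,\beta_i)$. Therefore, for these boxes, $\psi$ satisfies (M2), the premise of (M3) never holds, and $v_i^\psi=w_i$.

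It follows from Theorem \ref{main} that (i) implies (ii), and the converse is (M1). A rule that improved the guarantees of an $(\alpha,\beta)$-protective rule would itself be $(\alpha,\beta)$-protective. It would then have the same worst-case utilities $w_i$. So (i) implies (iii).

Assume (iii), and let $a_i=\sup_{R_i}\inf O_i(R_i)$ and $b_i=\inf_{R_i}\sup O_i(R_i)$. Feasibility at profiles of reports that approach these values gives $\sum_ia_i\le\Omega\le\sum_ib_i$. Choose $\alpha,\beta\in X$ with $\alpha\ge a$ and $\beta\le b$. Every span of agent $i$ belongs to $B(\alpha_i,\beta_i)$, so $v_i^\varphi\le w_i$, where $w_i$ refers to this box. Since
\[
\sum_i\min\{\bp_i,\alpha_i\}\le\Omega\le\sum_i\max\{\bp_i,\beta_i\},
\]
there is an $(\alpha,\beta)$-protective rule, and its worst-case utilities are $w_i$. By (iii), $v_i^\varphi=w_i$ for each $i$. This gives (i).

Finally, \eqref{bounds} implies protectiveness by single-peakedness. For own-peak-only rules, the converse follows from (ii) and Theorem \ref{peak}.
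\end{proof}

\subsection{Equal division and monotonicity}

Equal division now appears as a special case, and own-peak-onliness is no longer needed to treat it.

\begin{corollary}\label{ed}
An efficient rule on $\SP$ is NOM and meets the equal division guarantee if and only if it meets the equal division lower bound. If the rule is symmetric, this holds if and only if no rule improves its guarantees.\footnote{The step from the guarantee and NOM to the lower bound is implicit in the proofs of \citet{ab,abcons}. The converse parallels the link between proportionality and worst-case incentives in cake-cutting \citep{os,bst}.}
\end{corollary}
\begin{proof}
The lower bound is $(\alpha,\beta)$-protectiveness for $\alpha=\beta=(\Omega/n,\dots,\Omega/n)$. It implies the equal division guarantee and, by Theorem \ref{balanced}, NOM and unimprovability. Conversely, under the equal division guarantee and NOM, \eqref{menus} gives $\{\Omega/n\}\in M_i$, and (M1) then gives the lower bound.

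A symmetric efficient rule selects equal division when all preferences coincide. So $v_i(R_i)\le u_i(\Omega/n)$ for all $i$ and $R_i$. Unless equality always holds, the constant equal division rule improves its guarantees.
\end{proof}

Corollary \ref{ed} and \eqref{bounds} together yield Theorem 2 of \citet{ab}. They also show that, among symmetric, efficient, and own-peak-only rules, the simple ones are exactly those with unimprovable guarantees. Example \ref{odd} shows that there are many others that are NOM.

For rules with a natural monotonicity property, NOM can again be checked profile by profile.

\begin{corollary}\label{mono}
Let $\varphi$ be efficient and peaks-only, and suppose that each agent's allotment is nonincreasing in the peak of every other agent. Let $\alpha$ be the allotment chosen when all peaks are $\infty$, and $\beta$ the one chosen when all peaks are $0$. Then $\varphi$ is NOM if and only if it satisfies \eqref{bounds}.
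\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{balanced}. If $\varphi$ is NOM, (G1) shows that $a_i$ is the infimum of the option set of peak $\infty$, and that $b_i$ is the supremum of the option set of peak $0$. By monotonicity, $a_i=\alpha_i$ and $b_i=\beta_i$. So (G1) gives \eqref{bounds}.
\end{proof}

\section{Unrestricted domain for NOM}\label{unres}

\citet[Theorem 3]{ab} show that the single-plateaued domain is maximal for their four axioms. Without own-peak-onliness, the preceding classification extends to all of $\mathcal U$, provided that intervals are replaced by compact sets.

Let $\mathcal K$ be the space of nonempty compact subsets of $[0,\Omega]$, which is compact in the Hausdorff metric. A \textbf{set menu} is a nonempty closed $M\subseteq\mathcal K$ such that $C\in M$ and $C\subseteq C'\in\mathcal K$ imply $C'\in M$. Define $w_i$, $S_i$, and $S_i^\circ$ as before. Again $S_i(R_i)\in M_i$, and $S_i^\circ(R_i)$ contains no member of $M_i$.

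\begin{theorem}\label{universal}
A rule on $\mathcal U$ is NOM if and only if there are set menus such that, for each $i$:
\begin{enumerate}[(U1)]
\item $\varphi_i(R)\in S_i(R_i)$ for each $R$;
\item the closure of each $O_i(R_i)$ belongs to $M_i$;
\item no $R_i'$ with $O_i(R_i')\subseteq S_i^\circ(R_i)$ is a manipulation at $R_i$.
\end{enumerate}
These set menus are unique. For each $n\ge2$, a profile of set menus belongs to some efficient NOM rule if and only if
\begin{equation}\label{mink}
\Omega\in C_1+\dots+C_n\quad\text{for all }C_1\in M_1,\dots,C_n\in M_n.
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathcal A_i$ be the family of members of $\mathcal K$ that contain some option set of agent $i$. Conditions (U1) and (U2) give $v_i=w_i$, as in \eqref{vw}. Under them, (U3) is equivalent to NOM by Lemma \ref{basic}. If the rule is NOM, it is maximin. The closure of $\mathcal A_i$ is a set menu satisfying (U2), and for it $w_i(R_i)=\sup_{R_i'}v_i(R_i,R_i')=v_i(R_i)$. This gives (U1) and proves the equivalence.

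For $C\in M_i$, let $R^C$ rank amounts by their distance to $C$. Then $S_i(R^C)=C$, so (U1) gives $O_i(R^C)\subseteq C$. Together with (U2), this shows that $M_i=\mathcal A_i$, which proves uniqueness. Feasibility at $(R^{C_1},\dots,R^{C_n})$ gives \eqref{mink}.

Now assume \eqref{mink}. For each $q\in[0,\Omega]$, choose distinct preferences $R^{q,1},R^{q,2},\dots$ in $\mathcal U$ whose unique best amount is $q$. Say that $R^{q,k}$ has rank $k$ and that all other preferences have rank $0$. Agent $i$ is \emph{called} at $R$ if every other agent has a higher rank, and so a unique best amount $p_j$, and if
\[
\Omega-\sum_{j\ne i}p_j\in S_i(R_i).
\]
At most one agent is called. If $i$ is called, give $p_j$ to each $j\ne i$ and the rest to $i$. This allotment is efficient, because any other allotment hurts some $j\ne i$.

If nobody is called, choose a maximizer of $\sum_ju_j(x_j)$ over $X\cap\prod_jS_j(R_j)$. This set is compact, and it is nonempty by \eqref{mink}. Any Pareto improvement would remain in it, so the maximizer is efficient.

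The resulting rule satisfies (U1). Given $x\in S_i(R_i)$, let all the other agents report preferences of higher rank than $R_i$ with best amount $(\Omega-x)/(n-1)$. Then $i$ is called and receives $x$. Thus $O_i(R_i)=S_i(R_i)\in M_i$ for every $R_i$. So (U2) holds and (U3) is vacuous.
\end{proof}

In particular, the set menus $M_i=\{C\in\mathcal K:\Omega/n\in C\}$ satisfy \eqref{mink}. They give efficient NOM rules on $\mathcal U$ that meet the equal division lower bound, and hence the equal division guarantee. Of the three axioms that \citet{ab} impose along with NOM, it is therefore enough to give up own-peak-onliness to reach the unrestricted domain.

\section{Final Remarks}\label{final}

Table \ref{tab} compares our characterizations with that of \citet{ab}, denoted AB. Efficiency and NOM are imposed in every column.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
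& AB, Th. 2 & Cor. \ref{ed} & Th. \ref{peak} & Th. \ref{main} & Th. \ref{universal}\\
\hline\hline
Domain & $\SP$ & $\SP$ & $\SP$ & $\SP$ & $\mathcal U$\\ \hline
Own-peak-onliness & $+$ & & $+$ & & \\ \hline
Equal division guarantee & $+$ & $+$ & & & \\ \hline
Agent's protection & $\Omega/n$ & $\Omega/n$ & $(a_i,b_i)$ & menu & set menu\\ \hline
\end{tabular}
\caption{\emph{Efficient NOM rules.}}\label{tab}
\end{table}

The two auxiliary axioms play different roles. Own-peak-onliness determines the shape of the menus, which must be boxes. The equal division guarantee selects one profile of boxes among those that cannot be improved.

Our constructions enforce (M2) at specially chosen profiles and are generally discontinuous in the peaks. Corollary \ref{mono} shows that a monotonicity requirement can force unimprovable guarantees. We have not determined which menus remain attainable under continuity alone.

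\appendix

\section{Constructing a menu rule}

We prove sufficiency in Theorem \ref{exist}. Let the menus be compatible.

\subsection{The filling procedure}

For each report $R_i$, define a working interval
\[
[s_i,t_i]=\begin{cases}[\min\{\bp_i,a_i\},\max\{\bp_i,b_i\}]&\text{if }M_i\text{ is a box},\\ S_i(R_i)&\text{otherwise}.\end{cases}
\]
By Lemma \ref{safe},
\begin{equation}\label{work}
\bp_i\in[s_i,t_i]\in M_i\qquad\text{and}\qquad[s_i,t_i]\subseteq S_i(R_i).
\end{equation}
In particular, $s_i\le a_i$ and $t_i\ge b_i$. The working interval of $R^0$ is $[0,b_i]$.

Given a profile and an order of the agents, proceed as follows.
\begin{itemize}
\item If $z(R)\ge0$, start each agent at $s_i$. Following the order, raise each agent's amount up to $\bp_i$, stopping when the total reaches $\Omega$.
\item If $z(R)<0$, start each agent at $p_i$. Following the order, raise each agent's amount up to $t_i$, stopping when the total reaches $\Omega$.
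\end{itemize}
In the first case $\sum_is_i\le\Omega\le\sum_i\bp_i$, and in the second $\sum_ip_i<\Omega\le\sum_it_i$. So the procedure ends at an allotment. However the order depends on the profile, the resulting rule satisfies (M1) and keeps each agent in his working interval. We use two observations.
\begin{itemize}
\item[(F)] If an agent with peak at least $\Omega$ precedes $i$, then $i$ receives $s_i$.
\item[(C)] If $p_i<t_i$, the other peaks add up to at most $\Omega-t_i$, and $i$ is first, then $z(R)<0$ and $i$ receives $t_i$.
\end{itemize}
If $p_i\ge t_i$, then $t_i=\bp_i$, which belongs to the option set by \eqref{own}. So we may assume $p_i<t_i$ when showing that $t_i$ is attained.

If a report attains both $s_i$ and $t_i$, then it satisfies (M2), and it cannot be the $R_i'$ in the premise of (M3). We now choose the orders so that this happens for all reports, apart from some cases in which we check (M2) and (M3) directly.

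\subsection{Three or more agents}

Label the agents so that $b_n=\max_ib_i$.

\medskip\noindent\textbf{Excess demand.} Put agent $n$ last. If $p_n=j\Omega$ for some $j\in\{1,\dots,n-1\}$, put agent $j$ next to last. Order the remaining agents by index. This order depends only on $p_n$.

By (F), agent $n$ receives $s_n$ when all the others have peak $\Omega$. Agent $i<n$ receives $s_i$ when $p_n=i\Omega$ and the remaining agents have peak $\Omega$. Here we use $n\ge3$.

\medskip\noindent\textbf{Excess supply.} Let $Q_1,\dots,Q_{n-1}$ be disjoint sets of positive numbers, each with infimum $0$. Agent $i<n$ is \emph{called} if either
\begin{enumerate}[(a)]
\item $p_j\in Q_i$ for all $j\ne i$, or
\item $b_i<\Omega$, $p_i>0$, and $p_j=0$ for all $j\ne i$.
\end{enumerate}
Two agents cannot both be called through (b). Any other way of calling two agents imposes conflicting requirements on the peak of a third. So at most one agent is called. Put the called agent first, if there is one, then agent $n$, and then the others by index.

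When all agents other than $n$ have peak $0$, nobody is called, and $n$ receives $t_n$ by (C). If $i<n$ and $t_i<\Omega$, agent $i$ receives $t_i$ by (a) and (C), with sufficiently small peaks in $Q_i$. If $i<n$, $t_i=\Omega$, and $b_i<\Omega$, then $R_i\ne R^0$, and he receives $t_i$ by (b) and (C).

\medskip\noindent\textbf{The remaining case: $i<n$ and $b_i=\Omega$.} Here $M_i$ is a box and $t_i=\Omega$. Also $b_n=\Omega$, so $t_n=\Omega$. If $p_i<\Omega$, small peaks in $Q_i$ give agent $i$ amounts arbitrarily close to $\Omega$. Hence every span equals the working interval, and (M2) holds. We show that the rule is uncompromising for $i$ on $\SP$, which gives (M3).

Fix $R_{-i}$ and let $r=\max\{0,\Omega-\sum_{j\ne i}p_j\}$. Let $\lambda=r$ if (a) holds for $i$, and $\lambda=0$ otherwise. Using the order for excess demand, let
\[
\mu=\max\Big\{a_i,\ \Omega-\sum_{j\text{ before }i}\bp_j-\sum_{j\text{ after }i}s_j\Big\}.
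\]
These numbers do not depend on $R_i$, and $\lambda\le r\le\mu$.

If $p_i<r$, there is excess supply. Agent $i$ then receives $r$ if he is called. Otherwise he receives $p_i$, because agent $n$ precedes him and absorbs all that is left. If $p_i\ge r$, there is excess demand, and since $s_i=\min\{\bp_i,a_i\}$, he receives $\min\{\bp_i,\mu\}$. In every case he receives the point of $[\lambda,\mu]$ nearest to his peak, as required.

Thus the rule is a menu rule with the given menus. If all of them are boxes, it is peaks-only.

\subsection{Two agents}\label{two}

Label the agents so that $b_2<\Omega$. Call the menus \emph{exceptional} if $b_1=\Omega$ and $b_2>0$. Let
\[
A=\begin{cases}\{R_1\in\SP:0\mathrel{P_1}\Omega\}&\text{if the menus are exceptional},\\ \{R^0\}&\text{otherwise},\end{cases}
\qquad Z=\{R_2\in\SP:p_2>0\text{ and }t_2<\Omega\}.
\]
In the exceptional case, change the working interval of each $R_1\in A$ to $[0,\Omega]$. Every member of $M_1$ contains $\Omega$, so $S_1(R_1)=[0,\Omega]$ for these reports, and \eqref{work} still holds.

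In both cases $R^0\in A$, every member of $A$ has peak below $\Omega$, and there are preferences outside $A$ with arbitrarily small peaks. The set $Z$ also contains preferences with arbitrarily small peaks. Indeed, given $c\in(b_2,\Omega)$ and $q\in(0,c)$, take $R_2$ with peak $q$ that is indifferent between $0$ and $c$. Then $t_2\le c$ by Lemma \ref{safe}(i).

\medskip\noindent\textbf{Excess demand.} Say that a peak $q$ \emph{beats} a peak $p$ if $\max\{p,\Omega\}<q<\infty$, or if $q=\Omega$ and $p=\infty$. Every peak is beaten by some peak of at least $\Omega$, and no two peaks beat each other. Put agent 1 first if $p_1$ beats $p_2$, and put agent 2 first otherwise. By (F), every report of either agent attains $s_i$.

\medskip\noindent\textbf{Excess supply.} Put agent 1 first if $R_1\in A$ and $R_2\in Z$, or if $R_1\notin A$ and $p_2=0$. Otherwise put agent 2 first. By (C):
\begin{itemize}
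\item $R_1\notin A$ attains $t_1$ against $R^0$;
\item $R_2\notin Z$ attains $t_2$ against $R^0$;
\item $R_2\in Z$ attains $t_2$ against any $R_1\notin A$ with $p_1\le\Omega-t_2$.
\end{itemize}
It remains to consider $R_1\in A$.

If $b_1<\Omega$, then $R_1=R^0$. It attains $t_1=b_1$ against any $R_2\in Z$ with $p_2\le\Omega-b_1$. If $b_1=\Omega$ and $b_2=0$, then again $R_1=R^0$. It attains $\Omega$ against $R^0$, because agent 2's working interval is then $\{0\}$. This completes the proof for menus that are not exceptional. If they are boxes, the rule is peaks-only.

Finally, let the menus be exceptional. A report in $A$ receives amounts arbitrarily close to $\Omega$ against members of $Z$ with small peaks. Its span is therefore $[0,\Omega]$, and (M2) holds.

For (M3), suppose that $O_1(R_1')\subseteq S_1^\circ(R_1)$. Then $R_1'\in A$, since every other report attains both endpoints of its working interval. As $O_1(R_1')$ contains $0$ and has supremum $\Omega$, Lemma \ref{safe}(ii) gives $S_1^\circ(R_1)=[0,\Omega)$. Hence $0\mathrel{P_1}\Omega$, and $R_1\in A$ as well. So it suffices to show that the rule is uncompromising for agent 1 on $A$.

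Fix $R_2$ and let $r=\Omega-\bp_2$. Let $\lambda=r$ if $R_2\in Z$, and $\lambda=\Omega-t_2\le r$ otherwise. Take $R_1\in A$. If $p_1\ge r$, there is excess demand. Agent 2 is first because $p_1<\Omega$, and since $s_1=0$, agent 1 receives $r$. If $p_1<r$, there is excess supply, and agent 1 receives $\max\{p_1,\lambda\}$. In both cases he receives the point of $[\lambda,r]$ nearest to his peak. This proves (M3) and completes the proof of Theorem \ref{exist}. \hfill$\square$

\end{document}
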